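\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Est}{\mathrm{Est}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ldim}{\dim_T(\F)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hm}{\widehat m}
\newcommand{\hc}{\widehat c}
\newcommand{\hs}{\widehat s}

\title{\bf Online Regression with Bounded Memory: A Characterization for General Function Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polynomial factors, the memory needed for online regression with an arbitrary finite class $\F$ of mean functions, when the responses are noisy and the covariates are chosen by an adaptive adversary. The answer is a local version $\ldim$ of the statistical query dimension. We construct a one-pass procedure whose cumulative squared estimation error over $T$ rounds, and whose number of stored covariates and bits, are polynomial in $\ldim$ and $\log(|\F|T)$. Conversely, every procedure with $M$ bits of memory and error $R$ has $(M+1)(R+1)^2\ge c\,\ldim^{1/2}$, even for independent covariates from a known distribution. Adaptive covariates are therefore only polynomially harder than independent ones. Examples show that a small eluder dimension is neither necessary nor sufficient for learning with little memory. As an application, we obtain $\sqrt T$ regret with small memory in contextual bandits, for every class of small dimension.
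\end{abstract}

\noindent{\it Keywords:} Bounded memory, contextual bandit, online regression, statistical query dimension, streaming data.

\section{Introduction}

In online regression, a learner predicts the mean of a noisy response from a covariate, observes the response, and repeats. The problem is basic in sequential analysis, and contextual bandits can be reduced to it (Foster and Rakhlin, 2020). In that use the covariates depend on the learner's own predictions, so they cannot be treated as independent. When the mean function lies in a finite class $\F$, exponential weighting has cumulative squared error $O(\log|\F|)$, however the covariates are chosen (Cesa-Bianchi and Lugosi, 2006). But it keeps either a weight for each member of $\F$ or all past observations. For a rich class and a long stream, neither is affordable. This paper asks which classes can be learned with error and memory that are both polylogarithmic in $|\F|$ and in the horizon $T$.

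For linear and generalized linear models, the history can be replaced by a gradient and a curvature matrix. This is done by the online Newton step (Hazan et al., 2007) and by renewable estimation (Luo and Song, 2020; Luo et al., 2021). These summaries rely on a parametrization. At the other extreme lies prediction with $N$ unstructured experts, whose memory requirement was studied by Srinivas et al.\ (2022) and Peng and Zhang (2023). Peng and Rubinstein (2023) obtained regret $\widetilde O(\sqrt{NT/M})$ with memory $M$ against an oblivious adversary, and showed that an adaptive adversary forces memory of order roughly $\sqrt N$. They left open the memory--regret trade-off for structured classes of experts.

More is known for independent data. Steinhardt et al.\ (2016) showed that statistical query (SQ) algorithms can be simulated with little memory. Lower bounds were proved by Raz (2018), Garg et al.\ (2018), Dagan and Shamir (2018) and Garg et al.\ (2021), and recently by Pensia et al.\ (2026) and in the preprint arXiv:2612.50783. The work closest to ours is Gonen et al.\ (2020), who asked for a combinatorial condition that characterizes bounded-memory learning. They gave one, based on the SQ dimension of Blum et al.\ (1994), for noiseless classification under a known distribution and in a restricted range of accuracies. The upper bounds in this literature need a fixed distribution. Their sample sizes are also polynomial in the inverse error rather than proportional to it, so they do not yield logarithmic cumulative error.

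An adaptive stream raises three difficulties. (i) A score must be accumulated while the data pass, so its direction has to be chosen before the covariates that would make it useful are known. (ii) The adversary can present a long sequence of false hypotheses, one after another, and they cannot all be remembered. (iii) The evidence against the current predictions may be spread thinly over the whole stream, so it is lost if scores are reset too often.

Our contributions are as follows. (i) We define a local SQ dimension and give a procedure, for every finite class and every adaptive adversary, whose error and memory are polynomial in this dimension and $\log(|\F|T)$. (ii) We prove a polynomially matching lower bound with independent covariates. Together, these results answer the questions of Peng and Rubinstein and of Gonen et al., up to polynomial factors, for well-specified regression under squared loss. To our knowledge, no such characterization was known for online learning. (iii) We deduce a memory-efficient contextual bandit algorithm for general function classes. The main novelty is the upper bound. We do not treat adversarial responses, and we do not address the conjecture of Gonen et al.\ on noiseless classification.

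Several ingredients are borrowed. Evaluating scores at the predictions made at the time, and transferring them to other hypotheses through stored second-order information, is the device of renewable estimation (Luo and Song, 2020; Luo et al., 2021). We store that information by sensitivity sampling (Langberg and Schulman, 2010) and merge-and-reduce (Bentley and Saxe, 1980). Correlations around a reference function appear in the SQ theory of Sz\"or\'enyi (2009), and random pools of hypotheses in Peng and Zhang (2023). Lemma~\ref{lem:env} is a variant of the bound on the disagreement coefficient by the star number (Hanneke and Yang, 2015; Foster et al., 2021). Our lower bound truncates likelihood ratios and counts memory states, as do the papers following Raz (2018).

Section~\ref{sec:method} describes the model and the procedure, and Section~\ref{sec:theory} states the main results. Section~\ref{sec:ex} bounds the dimension of several classes. Section~\ref{sec:bandit} treats contextual bandits, and Section~\ref{sec:disc} lists open problems. The proofs are in the Appendix.

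\subsection{Notation}
Let $\X$ be a finite set with $|\X|\ge2$, and let $\F$ be a finite class of functions $\X\to[-\frac12,\frac12]$. For a pair $z=(x,u)\in\X\times[-\frac12,\frac12]$, put $\Delta_f(z)=f(x)-u$, so that $|\Delta_f|\le1$. We call $u$ the reference value. A \emph{design} is a finitely supported nonnegative measure $\nu$ on such pairs. Its total mass is $|\nu|$, and $\ip{\cdot}{\cdot}_\nu$ and $\|\cdot\|_\nu$ are the inner product and norm of $L^2(\nu)$. A \emph{dyadic interval} is a set $\{a2^i+1,\dots,(a+1)2^i\}$ with integers $a,i\ge0$. We write $n=\lfloor\log_2|\F|\rfloor+1$ and $\ell=\lfloor\log_2T\rfloor+1$. Total variation distance is denoted by $\TV$, and $c,C$ are positive absolute constants.

\section{Methodology}\label{sec:method}

In round $t=1,\dots,T$, the learner announces a rule $q_t:\X\to[-\frac12,\frac12]$. The environment chooses a covariate $x_t$, the learner predicts $p_t=q_t(x_t)$, and a response $y_t\in[-1,1]$ with mean $f^*(x_t)$ is revealed. The function $f^*\in\F$ is unknown, and the error is
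\[
\Est=\sum_{t=1}^T\{p_t-f^*(x_t)\}^2 .
\]
A learner has $M$ bits of memory if it carries only a state in $\{0,1\}^M$ from one round to the next. It knows $\F$, $T$ and $t$, it may toss coins, and its computation within a round is unrestricted.

\begin{definition}\label{def:dim}
The \emph{local SQ dimension} $\ldim$ is the largest integer $D\ge0$ for which there are $f_1,\dots,f_D\in\F$ and a design $\nu$ with $|\nu|\le T$ such that

(C1) $D\le\|\Delta_{f_i}\|_\nu^2\le4D$ for all $i$;

(C2) $|\ip{\Delta_{f_i}}{\Delta_{f_j}}_\nu|\le1$ for all $i\ne j$;

(C3) $\sum_{i}\Delta_{f_i}(z)^2\le2$ for all $z$ in the support of $\nu$.
\end{definition}

By (C1) and (C2), the design separates each $f_i$ from the reference values, but a score in the direction of one says almost nothing about another. Condition (C3) has no counterpart in the usual SQ dimension. It excludes families that can be told apart by storing a few highly informative observations.

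The procedure takes an integer $D>\ldim$ as input and sets
\[
\theta=D^4/4,\qquad b=D^6,\qquad \beta=D^7,\qquad B=D^8,\qquad K=D^{11}.
\]
It runs in phases. Each phase has a fixed version space $V\subseteq\F$, initially $\F$, and its rounds are renumbered $1,2,\dots$. Put $z_t=(x_t,p_t)$, and identify a set $J$ of rounds with the design $\sum_{t\in J}\delta_{z_t}$. For a function $g$ of $z$, define
\[
m_J(f)=\|\Delta_f\|_J^2,\qquad c_J(f,g)=\ip{\Delta_f}{g}_J,\qquad s_J(g)=\sum_{t\in J}g(z_t)(y_t-p_t).
\]
We call $m_J(f)$ the \emph{mass} of $f$ and $s_J(g)$ the \emph{score} of $g$, and write $m_t=m_{\{1,\dots,t\}}$. The error incurred so far in the phase is $m_t(f^*)$. The procedure rests on the identity
\begin{equation}\label{eq:score}
s_J(g)=c_J(f^*,g)+\sum_{t\in J}g(z_t)\{y_t-f^*(x_t)\}.
\end{equation}
A small score thus refutes every $f$ for which $c_J(f,g)$ is large. Subsampling the responses would destroy a weak signal, so scores use all of them. The quantities $c_J(f,g)$ do not involve the responses and can be recovered from a subsample.

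\subsection{Online summaries of the design}\label{sec:summ}
Put $[f,h]_\nu=\ip{\Delta_f}{\Delta_h}_\nu+|\nu|/T$. A design $\nu'$ supported inside the support of $\nu$ is an \emph{$\eta$-approximation} of $\nu$ if
\[
\big|[f,h]_{\nu'}-[f,h]_\nu\big|\le\eta\big([f,f]_\nu[h,h]_\nu\big)^{1/2}\qquad\text{for all }f,h\in\F .
\]
When a dyadic interval $I$ ends, we form a summary $\nu_I$. For $I=\{t\}$ it is $\delta_{z_t}$. Otherwise it is a $D^{-9}$-approximation of the sum of the summaries of the two halves of $I$, with at most $D^{29}$ points and with weights that are multiples of $1/(8D^{38}T)$. Lemma~\ref{lem:core} shows that one exists, and we select it by a fixed deterministic rule. The summary of $\{1,\dots,t\}$ is the sum of the summaries of its at most $\ell$ maximal dyadic subintervals. For either kind of set $J$, define
\[
\hc_J(f,\Delta_h)=[f,h]_{\nu_J}-|J|/T,\qquad \hm_J(f)=\hc_J(f,\Delta_f),
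\]
and put $\hm_t=\hm_{\{1,\dots,t\}}$ and $\hm_0=0$.

We also keep a few raw observations. Let $\Delta_f^+=\Delta_f\mathbf 1\{\Delta_f^2>1/D\}$ be the large part of $\Delta_f$. The candidates for the set $H_I$ are the round $t$ if $I=\{t\}$, and otherwise the rounds in the sets $H_{I'}$, $H_{I''}$ of the two halves. A candidate $t$ is retained if $\Delta_f^+(z_t)\ne0$ for some $f\in\F$ with $\hm_I(f)\le3b$. For $t\in H_I$ we store $z_t$ and $y_t$, the latter rounded to a multiple of $1/T$. We define $\hc_I(f,\Delta_h^+)$ and $\hs_I(\Delta_h^+)$ by summing over these stored observations.

\subsection{Online testing}\label{sec:test}
The learner keeps a list of \emph{records}, each of which rejects some hypotheses. After round $t\ge0$, the surviving hypotheses are sorted by mass into nested pools
\begin{equation}\label{eq:pool}
A_j(t)=\{f\in V:\ j\beta\le\hm_t(f)\le B,\ \text{no kept record rejects }f\},\qquad 0\le j\le n .
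\end{equation}
Let $I$ be a dyadic interval and $t_I=\min I-1$. Just before $I$ begins, the learner draws $K$ hypotheses independently and uniformly from each nonempty pool $A_j(t_I)$ with $j<n$. For each drawn $h$ it accumulates a score $\hs_I(\Delta_h)$ during $I$, rounding every increment to a multiple of $1/T$. When $I$ ends, its \emph{tests} are the functions
\begin{itemize}
\item $\Delta_h$, for every $h$ drawn for $I$ with $\hm_I(h)\le2b+1$;
\item $\Delta_h^+$, for every $h\in\F$ with $\hm_I(h)\le2b+1$.
\end{itemize}
A test $g$ raises an \emph{alarm} if $|\hs_I(g)|>\theta/2$. We say that $I$ \emph{rejects} $f$ if
\begin{equation}\label{eq:reject}
b-1\le\hm_I(f)\le2b+1\quad\text{and}\quad|\hc_I(f,g)|\ge\theta-1\ \text{ for some test $g$ of $I$}.
\end{equation}
If there is no alarm, the learner adds the record of $I$ to the list. The record consists of $|I|$, $\nu_I$, $H_I$ and the drawn hypotheses, which determine \eqref{eq:reject}. A record is discarded as soon as every $f$ that it rejects has $\hm_t(f)>B+2$.

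The pools address the first difficulty of the Introduction. We will show that at most half as many hypotheses can reach each pool as the preceding one, so that nothing reaches $A_n$. The discarding rule addresses the second difficulty, and the use of all dyadic lengths at once addresses the third.

\subsection{Prediction and updating of the version space}
Let $L_t=\{f\in V:\hm_{t-1}(f)\le B\}$. The rule $q_t(x)$ is the average of $f(x)$ over $f\in L_t$, rounded toward zero to a multiple of $1/T$. It is zero if $L_t$ is empty.

Suppose that a test $g$ of an interval $I$ raises an alarm in round $t$, and let $\sigma$ be the sign of $\hs_I(g)$. If there are several alarms, we take any one. The phase then ends, and the next phase uses
\begin{equation}\label{eq:update}
V'=\{f\in V:\ \hm_t(f)\le B-2,\ \ \sigma\,\hc_I(f,g)\ge\theta/3\}.
\end{equation}
The version space is stored implicitly. For each past alarm we keep $t$, $|I|$, $\sigma$, the name of $g$, the set $H_I$, and the summaries of $I$ and of $\{1,\dots,t\}$. Everything else is erased at the end of a phase. If $V'$ is empty, the learner predicts zero from then on.

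\subsection{Algorithm}
Algorithm~\ref{alg} collects these steps.

\begin{algorithm}[h]
\caption{One phase of bounded-memory online regression}\label{alg}
\begin{algorithmic}[1]
\Require The integer $D$ and the stored description of $V$.
\For{$t=1,2,\dots$}
\State For each dyadic interval that starts at $t$, draw from the pools $A_j(t-1)$.
\State Announce $q_t$, observe $(x_t,y_t)$, and update the running scores.
\State For each dyadic interval $I$ that ends at $t$, form $\nu_I$ and $H_I$.
\If{a test of one of these intervals raises an alarm}
\State Replace $V$ by $V'$ in \eqref{eq:update} and start a new phase.
\Else
\State Add the records of these intervals and apply the discarding rule.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:hidden}
Until $I$ ends, the hypotheses drawn for $I$ affect only their own running scores. They do not affect the predictions, the pools or the summaries. This is why the environment cannot adapt to them.
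\end{remark}

\section{Theoretical properties}\label{sec:theory}

We now state the upper bound, the lower bound and the resulting characterization. Let $\mathcal H_t$ be generated by everything that happens before $y_t$ is revealed, including $x_t$ and the coins tossed so far.

\begin{assumption}\label{ass}
Suppose that

(A1) $y_t\in[-1,1]$, and there is $f^*\in\F$ with $|\E(y_t\mid\mathcal H_t)-f^*(x_t)|\le1/T$ for all $t$.

(A2) The environment chooses $x_t$ and the distribution of $y_t$ as arbitrary functions of the past observations, the rules $q_1,\dots,q_t$ and its own coins. It does not see the learner's coins.
\end{assumption}

Condition (A1) says that the model is well specified. Its tolerance allows an infinite class to be replaced by a $1/T$-net in the supremum norm. Condition (A2) places no distributional restriction on the covariates.

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{ass} holds. Let $\delta\in(0,1]$, and let $D$ be an integer with
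\[
D>\ldim\qquad\text{and}\qquad D\ge10^6\log(4|\F|T/\delta).
\]
Then Algorithm~\ref{alg} never stores more than $CD^{36}$ covariates and $CD^{37}$ further bits. With probability at least $1-\delta$, it satisfies $\Est\le D^{12}$.
\end{theorem}

The next theorem shows that a polynomial dependence on the dimension cannot be avoided.

\begin{theorem}\label{thm:lower}
For every $\F$ and $T$ there is a distribution $\mu_\X$ on $\X$ with the following property. Let the covariates be independent draws from $\mu_\X$, and let the responses take values $\pm1$ with mean $f^*(x_t)$. For every learner with $M$ bits of memory there is $f^*\in\F$ such that
\[
(M+1)(1+\E\,\Est)^2\ \ge\ c\,\ldim^{1/2}.
\]
This holds even if the learner knows $\mu_\X$ and has free access to a random string.
\end{theorem}

Let $\mathcal C_{\rm ad}$ be the infimum, over learners, of the memory in bits plus the worst-case expected error under Assumption~\ref{ass}. Let $\mathcal C_{\rm iid}$ be the same quantity for independent observations with a known covariate distribution, maximized over that distribution.

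\begin{corollary}\label{cor:char}
For every $\F$ and $T$,
\[
c\,\ldim^{1/6}\ \le\ 1+\mathcal C_{\rm iid}\ \le\ 1+\mathcal C_{\rm ad}\ \le\ C\{\ldim+\log(2|\F|T)\}^{37}\log|\X| .
\]
\end{corollary}

\begin{remark}
Consider a family of problems in which $\log|\F|$ and $\log|\X|$ are polynomial in a size parameter $d$. By Corollary~\ref{cor:char}, the following are equivalent: error and memory $\mathrm{poly}(d,\log T)$ are attainable against adaptive adversaries; they are attainable for every known covariate distribution; and $\ldim\le\mathrm{poly}(d,\log T)$. This contrasts with the experts problem with adversarial losses, where adaptivity raises the memory needed for sublinear regret exponentially (Peng and Rubinstein, 2023).
\end{remark}

\section{Examples}\label{sec:ex}

The dimension is often easy to bound.

\begin{proposition}\label{prop:ex}
(a) Let $\X\subset\mathbb R^d$, and let $\F$ consist of functions $x\mapsto\phi(w^\top x)$, where $1/\kappa\le\phi'\le1$ on an interval containing all values $w^\top x$. Then $\ldim\le40\kappa d$.

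(b) If $\F$ is totally ordered pointwise, then $\ldim\le3$.

(c) Let $\X$ consist of $N$ unit vectors with pairwise inner products at most $\frac12$, and let $\F=\{x\mapsto(w^\top x-\frac12)_+:w\in\X\}$. Then $\ldim\ge\min\{N,\lfloor\sqrt T/2\rfloor\}$.

(d) Let $T\ge16$, $\X=\{0,1\}^d$ and $\F=\{x\mapsto T^{-1/4}(-1)^{w^\top x}:w\in\X\}$. Then $\ldim\ge\min\{2^d,\lfloor\sqrt T\rfloor\}$.
\end{proposition}

In (c), $N$ can be exponential in the ambient dimension. Hence a single rectified linear unit in dimension $C\log T$ already forces error or memory $T^{\Omega(1)}$, whereas by (a) a leaky unit does not.

Parts (b) and (d) separate our dimension from the eluder dimension of Russo and Van Roy (2013), the usual complexity measure for exploration with general function classes. Thresholds on $N$ points are totally ordered and have eluder dimension of order $N$, yet they can be learned with error and memory polylogarithmic in $NT$. The class in (d) has eluder dimension at most $d$, because two parities that agree on some points also agree on their linear span modulo two. Yet for $d\ge\log_2T$ it forces error or memory $T^{\Omega(1)}$. For this particular class, Garg et al.\ (2021) give stronger lower bounds.

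\section{Application to contextual bandits}\label{sec:bandit}

Let $\X$ be the set of pairs $(v,a)$, where $v$ is a context and $a$ is one of $A$ actions. In round $t$, an adaptive adversary presents $v_t$. The learner chooses $a_t$ and receives a reward in $[-1,1]$ with conditional mean $f^*(v_t,a_t)$, where $f^*\in\F$. The regret is $\sum_t\{\max_af^*(v_t,a)-f^*(v_t,a_t)\}$.

We use Algorithm~\ref{alg} as the regression oracle of Foster and Rakhlin (2020). Let $a^\circ$ maximize $q_t(v_t,\cdot)$. Each action $a\ne a^\circ$ is played with probability
\[
\pi_t(a)=\big[A+\lambda\{q_t(v_t,a^\circ)-q_t(v_t,a)\}\big]^{-1},
\]
and $a^\circ$ is played with the remaining probability. The oracle receives the covariate $(v_t,a_t)$ and the reward.

\begin{corollary}\label{cor:bandit}
Choose $D$ as in Theorem~\ref{thm:upper} with $\delta=1/T$, and put $\lambda=2\sqrt{AT}/D^6$. Then the expected regret is at most $2D^6\sqrt{AT}$, and the memory is as in Theorem~\ref{thm:upper}.
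\end{corollary}

The covariates seen by the oracle depend on its own predictions even when the contexts are independent. The corollary therefore needs the adaptive form of Theorem~\ref{thm:upper}. We do not claim a converse for bandits, since a class may be hard to estimate while its best action is easy to find.

\section{Discussion}\label{sec:disc}

We have shown that one combinatorial quantity governs the memory needed for well-specified online regression, for independent and adaptive covariates alike. Three questions remain. First, the exponents in Corollary~\ref{cor:char} are far apart. We chose the parameters to keep the proofs short, and the true exponents are unknown. Second, our procedure searches over $\F$, so it economizes on memory but not on time. It would be useful to know whether a regression oracle for $\F$ can replace this search. Third, with adversarial responses the last term of \eqref{eq:score} need not be small for any hypothesis, and a different dimension may be needed.

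\section*{Appendix}

We prove the results in the order stated. The proof of Theorem~\ref{thm:upper} uses three lemmas, which are proved at the end. In these lemmas and in that proof, $D$ satisfies the conditions of Theorem~\ref{thm:upper}. In particular, $D\ge10^6$ and $n,\ell\le D/10^5$.

\begin{lemma}\label{lem:env}
Let $|\nu|\le T$ and $W\ge1$, and put $e(z)=\max\{\Delta_f(z)^2:f\in\F,\ \|\Delta_f\|_\nu^2\le W\}$, with $\max\emptyset=0$. Then $\int e\,d\nu\le27D^4W$.
\end{lemma}

\begin{lemma}\label{lem:corr}
Let $|\nu|\le T$. Let $G\subseteq\F$ be a set of hypotheses with $b\le\|\Delta_f\|_\nu^2\le2b$ and $\|\Delta_f^+\|_\nu^2\le\theta$. Then at least $|G|^2/D^2$ pairs $(f,h)\in G^2$ satisfy $|\ip{\Delta_f}{\Delta_h}_\nu|\ge\theta$.
\end{lemma}

\begin{lemma}\label{lem:core}
Every design $\nu$ with $\min_f[f,f]_\nu\ge1/(2T)$ has a $D^{-9}$-approximation with at most $D^{29}$ points, whose weights are multiples of $1/(8D^{38}T)$.
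\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Steps 1--3 hold for every data sequence and every outcome of the draws.

\medskip\noindent\textbf{Step 1: accuracy of the summaries.}
An $\eta'$-approximation of an $\eta$-approximation of $\nu$ is a $\{(1+\eta)(1+\eta')-1\}$-approximation of $\nu$. By the Cauchy--Schwarz inequality, a sum of $\eta$-approximations is an $\eta$-approximation of the sum. Induction on the length shows that each $\nu_J$ is an $\eta$-approximation of $J$ with
\[
\eta=(1+D^{-9})^\ell-1\le1/(10B).
\]
The same induction verifies the hypothesis of Lemma~\ref{lem:core} at each merge, because $[f,f]_J\ge1/T$. Also $|\nu_J|\le T[f,f]_{\nu_J}\le4T^2$. Since $[f,f]_J\le m_J(f)+1$, we obtain
\begin{align}
|\hm_J(f)-m_J(f)|&\le1&&\text{if }\min\{\hm_J(f),m_J(f)\}\le8B,\label{eq:P1}\\
|\hc_J(f,\Delta_h)-c_J(f,\Delta_h)|&\le1&&\text{if }m_J(f),m_J(h)\le8B.\label{eq:P2}
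\end{align}
For \eqref{eq:P1}, note that the error is at most $1$ if $m_J(f)\le9B$, and that $\hm_J(f)>8B$ otherwise.

Suppose that $\hm_I(h)\le2b+1$. Then $m_I(h)\le2b+2$, so $\hm_J(h)\le3b$ for every dyadic $J\subseteq I$. Hence $H_I$ contains every $t\in I$ with $\Delta_h^+(z_t)\ne0$, and $\hc_I(f,\Delta_h^+)=c_I(f,\Delta_h^+)$ for all $f$. Rounding changes a score by at most $1$. Thus every test $g$ of $I$ satisfies
\begin{equation}\label{eq:P3}
\|g\|_I^2\le3b,\qquad|\hs_I(g)-s_I(g)|\le1,\qquad|\hc_I(f,g)-c_I(f,g)|\le1\ \text{ if }m_I(f)\le8B .
\end{equation}
Finally, apply Lemma~\ref{lem:env} to the design $I$ with $W=4b$. Every $t\in H_I$ has $e(z_t)>1/D$, so $|H_I|\le108D^{11}$.

\medskip\noindent\textbf{Step 2: few records are kept.}
Call a dyadic interval $I\subseteq\{1,\dots,t\}$ \emph{heavy at time $t$} if some $f\in\F$ has $m_t(f)\le2B$ and $m_I(f)\ge b/2$. Lemma~\ref{lem:env} with $W=2B$ gives $\sum_{r\le t}e(z_r)\le54D^4B$, and each heavy interval contributes at least $b/2$ to this sum. Dyadic intervals of equal length are disjoint. Therefore
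\begin{equation}\label{eq:heavy}
\#\{\text{intervals heavy at time }t\}\le108\,\ell D^6\le D^7 .
\end{equation}
A record of $I$ that is kept at time $t$ rejects some $f$ with $\hm_t(f)\le B+2$ and $\hm_I(f)\ge b-1$. By \eqref{eq:P1}, $I$ is heavy. So at most $D^7$ records are kept.

Discarding does not change the pools. Indeed, $\hm_t(f)>B+2$ implies $m_t(f)>B+1$, and hence $\hm_{t'}(f)>B$ for all $t'\ge t$. So in \eqref{eq:pool} we may replace ``no kept record'' by ``no interval completed by time $t$''.

\medskip\noindent\textbf{Step 3: few alarms are raised.}
Consider an alarm as in \eqref{eq:update}. By the definition of $p_r$, we have $|\sum_{f\in L_r}\Delta_f(z_r)|\le|V|/T$ in each round $r$. Consequently,
\begin{equation}\label{eq:center}
\sum_{f\in V}a_f\le|V|,\qquad\text{where}\quad a_f=\sigma\sum_{r\in I}\mathbf 1\{f\in L_r\}\Delta_f(z_r)g(z_r).
\end{equation}
If $f\in V'$, then $m_t(f)\le B-1$, so $f\in L_r$ for all $r\le t$. By \eqref{eq:P3}, $a_f=\sigma c_I(f,g)\ge\theta/3-1\ge\theta/4$.

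For any $f\in V$, membership in $L_r$ implies $m_r(f)\le B+2$. Taking the last such $r$ gives $\sum_{r\le t}\mathbf 1\{f\in L_r\}\Delta_f(z_r)^2\le B+2$. Hence $|a_f|\le\{3b(B+2)\}^{1/2}\le2D^7$.

With $\epsilon=1-|V'|/|V|$, inequality \eqref{eq:center} now gives
\[
(1-\epsilon)D^4/16\le1+2\epsilon D^7,
\]
which forces $\epsilon\ge1/(100D^3)$. There are therefore at most $100D^3\log|\F|+2\le D^4$ phases.

The learner stores at most $D^4$ descriptions of alarms and $D^7$ records. It also stores the summaries and raw observations of $O(\ell)$ recent dyadic intervals, and at most $\ell nK$ running scores. Altogether these comprise $O(D^{36})$ items. Each item consists of at most one covariate and $O(\log(|\F|TD))=O(D)$ bits. This proves the memory bound.

\medskip\noindent\textbf{Step 4: the scores are accurate.}
Put $\xi_t=y_t-\E(y_t\mid\mathcal H_t)$ and $\alpha=D^{-5/2}$. Fix $h\in\F$, a function $g\in\{\pm\Delta_h,\pm\Delta_h^+\}$ and an interval $J$ of the original rounds. The value $g(z_t)$ is $\mathcal H_t$-measurable. By Hoeffding's lemma,
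\[
\E\exp\Big\{\alpha\sum_{t\in J}g(z_t)\xi_t-\frac{\alpha^2}{2}\|g\|_J^2\Big\}\le1 .
\]
Hence $\sum_{t\in J}g(z_t)\xi_t\le\alpha\|g\|_J^2/2+D/\alpha$, except with probability $e^{-D}$. There are at most $4|\F|T^2$ choices of $(g,J)$, so all these bounds hold with probability at least $1-\delta/2$. On this event, \eqref{eq:score}, \eqref{eq:P3} and (A1) show that every test $g$ of every interval $I$ satisfies
\begin{equation}\label{eq:E1}
|\hs_I(g)-c_I(f^*,g)|\le\tfrac52D^{7/2}+2\le\theta/10 .
\end{equation}

\medskip\noindent\textbf{Step 5: each interval rejects almost all hypotheses of moderate mass.}
Put $\gamma=1/(2D^7)$. We claim that, with probability at least $1-\delta/2$, every completed dyadic interval $I$ and every $j<n$ satisfy
\begin{equation}\label{eq:E2}
\#\{f\in A_j(t_I):\ b\le m_I(f)\le2b,\ I\text{ does not reject }f\}\le\gamma|A_j(t_I)| .
\end{equation}
Fix $I$ and $j$, and suppose that $A=A_j(t_I)$ is nonempty. By Remark~\ref{rem:hidden} and (A2), the data in $I$, and whether $I$ is completed, are independent of the draws $h_1,\dots,h_K$ from $A$, given the past. We may thus condition on the data and treat the draws as independent and uniform on $A$.

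Let $f\in A$ satisfy $b\le m_I(f)\le2b$. If $\|\Delta_f^+\|_I^2>\theta$, then $f$ is rejected by the test $\Delta_f^+$, because $c_I(f,\Delta_f^+)=\|\Delta_f^+\|_I^2$. Let $S_0$ be the set of the remaining such $f$. If $h_k\in S_0$, obtain $S_k$ from $S_{k-1}$ by removing every $f$ with $|c_I(f,\Delta_{h_k})|\ge\theta$. Otherwise put $S_k=S_{k-1}$. By \eqref{eq:P1} and \eqref{eq:P2}, every removed $f$ is rejected. So the left side of \eqref{eq:E2} is at most $|S_K|$.

If $|S_{k-1}|>\gamma|A|$, then Lemma~\ref{lem:corr} with $G=S_{k-1}$ gives
\[
\E\big(|S_{k-1}|-|S_k|\ \big|\ S_{k-1}\big)\ge\frac{|S_{k-1}|^2}{D^2|A|}\ge\frac{\gamma}{D^2}|S_{k-1}| .
\]
Thus $Y_k=|S_k|\mathbf 1\{|S_k|>\gamma|A|\}$ satisfies $\E Y_k\le(1-\gamma/D^2)\E Y_{k-1}$. By Markov's inequality, \eqref{eq:E2} fails with probability at most $\gamma^{-1}e^{-\gamma K/D^2}=2D^7e^{-D^2/2}$. At most $T\ell$ intervals are ever begun, and a union bound proves the claim.

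\medskip\noindent\textbf{Step 6: the pools shrink geometrically.}
From now on, assume \eqref{eq:E1} and \eqref{eq:E2}. Fix a phase. Let $N_j$ be the maximum of $|A_j(t)|$ over $t=0$ and all rounds $t$ of the phase without an alarm. We show that $N_{j+1}\le N_j/2$ for $j<n$.

Let $f\in A_{j+1}(t)$, so that $(j+1)\beta-1\le m_t(f)\le B+1$. Let $t_0$ be the first round with $m_{t_0}(f)\ge j\beta+1$. The mass grows by at most $1$ per round, so the mass of $f$ on $(t_0,t]$ is at least $\beta-3\ge2\ell b$. This set is a disjoint union of at most $2\ell$ dyadic intervals, and one of them carries mass at least $b$. Let $I$ be a shortest dyadic subinterval of $(t_0,t]$ with $m_I(f)\ge b$. It is not a single round, and both its halves have mass less than $b$. Hence $b\le m_I(f)<2b$, and $I$ is heavy at time $t$.

Moreover, $j\beta+1\le m_{t_I}(f)\le B+1-b$, so $j\beta\le\hm_{t_I}(f)\le B$. By Step 2, no interval completed by time $t$ rejects $f$. Therefore $f\in A_j(t_I)$, and $f$ is counted on the left side of \eqref{eq:E2} for this $I$. Summing over the heavy intervals and using \eqref{eq:heavy} gives
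\[
|A_{j+1}(t)|\le D^7\gamma N_j=N_j/2 .
\]
It follows that $N_n\le|\F|2^{-n}<1$, so $A_n(t)$ is always empty.

\medskip\noindent\textbf{Step 7: conclusion.}
Suppose that $f^*\in V$ at the start of a phase. If an interval $I$ rejects $f^*$, then $|c_I(f^*,g)|\ge\theta-2$ for some test $g$. By \eqref{eq:E1}, this test raises an alarm. So no record rejects $f^*$.

Suppose that $m_t(f^*)\ge n\beta+1$ in a round without an alarm, and take the first such round. Then $m_t(f^*)<n\beta+2$, so $n\beta\le\hm_t(f^*)\le B$ and $f^*\in A_n(t)$. This contradicts Step 6. Hence throughout the phase, including its last round,
\[
m_t(f^*)<n\beta+2\le B-3 .
\]
If the phase ends with an alarm, then $\hm_t(f^*)\le B-2$. By \eqref{eq:P3} and \eqref{eq:E1}, also $\sigma\hc_I(f^*,g)\ge\theta/2-\theta/10-1\ge\theta/3$. So $f^*\in V'$.

By induction, $f^*$ lies in every version space, and each phase contributes at most $B$ to the error. By Step 3, $\Est\le D^4B=D^{12}$.
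\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof, $D=\ldim$, and $f_1,\dots,f_D$ and $\nu$ are as in Definition~\ref{def:dim}. Write $\Delta_i=\Delta_{f_i}$ and $\rho=\{\sqrt D/(M+1)\}^{1/2}$. By decreasing $c$, we may assume that $D\ge6$ and $\rho\ge1$. We bound the error averaged over $f^*\in\{f_1,\dots,f_D\}$. It suffices to do so for each fixed value of the learner's coins, so we take the learner to be deterministic.

Put $m=\int(1-u^2)\,d\nu\in[\frac34|\nu|,|\nu|]$ and $d\mu=(1-u^2)\,d\nu/m$. Let $\mu_\X$ be the marginal law of $x$ under $\mu$. By (C1) and (C3), $D^2\le2|\nu|$. Hence $L=\lfloor m/D\rfloor\ge m/(2D)$.

Consider observations $\omega=(x,u,y)$ with $(x,u)\sim\mu$ and $y\in\{-1,1\}$. The learner sees only $(x,y)$. The conditional mean of $y$ is $f_i(x)$ under $P_i$, and $u$ under a reference law $Q$. Then $dP_i/dQ=1+\psi_i$ with $\psi_i=y\Delta_i(x,u)/(1+yu)$. Direct calculation gives
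\[
\E_Q\psi_i=0,\qquad\E_Q\psi_i\psi_j=\ip{\Delta_i}{\Delta_j}_\nu/m,\qquad\sum_i\psi_i^2\le8 .
\]
By (C1) and (C2), the Gram matrix of the $\Delta_i$ has operator norm at most $5D$.

\medskip\noindent\textbf{One block.}
Let $S$ be a function of $k\le L$ independent observations that takes at most $2^M$ values. Write $P_i^S$ and $Q^S$ for its laws. We claim that
\begin{equation}\label{eq:block}
\frac1D\sum_i\TV(P_i^S,Q^S)\le113/\rho .
\end{equation}
Under $Q$, the process $\Lambda_{i,t}=\prod_{r\le t}\{1+\psi_i(\omega_r)\}$ is a nonnegative martingale with $\E_Q\Lambda_{i,k}^2\le(1+4D/m)^L\le e^4$. Let $\tau_i$ be the first time that it exceeds $\rho$, or $k$ if there is none, and put $\widetilde\Lambda_i=\Lambda_{i,\tau_i}$. By optional stopping,
\[
\E_Q|\Lambda_{i,k}-\widetilde\Lambda_i|\le2\,\E_Q\big(\widetilde\Lambda_i\mathbf 1\{\widetilde\Lambda_i>\rho\}\big)\le2e^4/\rho .
\]
Choose $\varphi_i$ with values in $\{0,1\}$ such that $\TV(P_i^S,Q^S)=\E_Q\{(\Lambda_{i,k}-1)\varphi_i(S)\}$. The left side of \eqref{eq:block} is then at most $2e^4/\rho+\E_Q\max_sX_s$, where, for each value $s$ of $S$,
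\[
X_s=\frac1D\sum_i\varphi_i(s)(\widetilde\Lambda_i-1)=\sum_{t\le k}\frac1D\sum_ia_{t,i}\psi_i(\omega_t).
\]
The coefficients $a_{t,i}=\varphi_i(s)\Lambda_{i,t-1}\mathbf 1\{\tau_i\ge t\}$ are predictable and lie in $[0,\rho]$. So $X_s$ is a sum of martingale differences, each bounded by $\rho\sqrt{8/D}$ and with conditional variance at most $5\rho^2/m$. These variances sum to at most $5\rho^2/D$.

Take $\alpha=\sqrt{D/8}/\rho$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\E_Qe^{\alpha X_s}\le e^{5/8}$. By Jensen's inequality,
\[
\E_Q\max_sX_s\le\frac{M\log2+5/8}{\alpha}\le\frac{3\rho(M+1)}{\sqrt D}=\frac3\rho .
\]
As $3+2e^4<113$, this proves \eqref{eq:block}.

\medskip\noindent\textbf{Many blocks.}
Let $J=\lfloor\rho/452\rfloor$. Then $J\le D$, so $JL\le m\le T$. For $t\le JL$, divide the first $t$ rounds into at most $J$ blocks of length at most $L$, and let $S_t$ be the state after round $t$. In the $a$-th hybrid experiment, the first $a$ blocks follow $Q$ and the others follow $P_i$.

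Hybrids $a-1$ and $a$ differ only in block $a$. In both, the state entering that block has the same law, which does not depend on $i$, and the later blocks apply the same Markov kernel. We condition on the entering state and apply \eqref{eq:block} to the state leaving the block. By convexity, data processing and the triangle inequality,
\[
\frac1D\sum_i\TV(P_i^{S_t},Q^{S_t})\le113J/\rho\le\tfrac14 .
\]

For $i\ne j$ we have $\|f_i-f_j\|_\nu^2\ge2D-2\ge D$. So any rule $q$ satisfies $\|q-f_i\|_\nu^2<D/4$ for at most one $i$. Fix $t\le JL$, and recall that $q_t$ is a function of $S_{t-1}$. Averaged over $i$, the event $\|q_t-f_i\|_\nu^2<D/4$ has probability at most $1/D\le\frac14$ under $Q$, and hence at most $\frac12$ under $P_i$. Outside this event, $\int(q_t-f_i)^2d\mu\ge3D/(16m)$. Summing over $t$ shows that the average of $\E\,\Est$ over $i$ is at least
\[
JL\cdot\frac{3D}{32m}\ge\frac{3J}{64}.
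\]
Thus some $i$ has $1+\E\,\Est\ge\frac3{64}(J+1)\ge\frac{3}{64\cdot452}\rho$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The first inequality follows from Theorem~\ref{thm:lower}, because $(M+1)(1+R)^2\le(1+M+R)^3$. The second is immediate. For the third, apply Theorem~\ref{thm:upper} with $\delta=1/T$ and the smallest admissible $D$. Since $\Est\le T$ always, $\E\,\Est\le D^{12}+1$. Each covariate takes $\lceil\log_2|\X|\rceil$ bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
For (a) and (b), let $f_1,\dots,f_D$ and $\nu$ be as in Definition~\ref{def:dim}, with $D\ge3$. Write $\Delta_i=\Delta_{f_i}$, and take all norms in $L^2(\nu)$.

(a) Let $\Pi$ be the orthogonal projection onto the linear functions of $x$, a space of dimension at most $d$. The Gram matrix of the $\Delta_i$ has norm at most $5D$, so $\sum_i\|\Pi\Delta_i\|^2\le5dD$. The two smallest terms, with indices $i$ and $j$, are each at most $10d$. Hence $\|\Pi(\Delta_i-\Delta_j)\|^2\le40d$.

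On the other hand, $\Delta_i-\Delta_j=\chi l$, where $l(x)=(w_i-w_j)^\top x$ and $1/\kappa\le\chi\le1$ pointwise. So $\ip{\chi l}{l}$ is at least $\|\chi l\|^2$ and at least $\|l\|^2/\kappa$. It follows that
\[
\|\Pi(\chi l)\|^2\ge\ip{\chi l}{l}^2/\|l\|^2\ge\|\chi l\|^2/\kappa\ge D/\kappa .
\]

(b) Relabel so that $f_1\ge f_2\ge f_3$. Then $0\le\ip{\Delta_1-\Delta_2}{\Delta_2-\Delta_3}\le3-D$.

(c) Take $D$ equal to the stated minimum, choose $D$ vectors $w\in\X$, and put mass $4D$ on each pair $(w,0)$. The corresponding functions have disjoint supports and squared norm $D$.

(d) Take $D$ equal to the stated minimum, choose any $D$ members of $\F$, and let $\nu$ be uniform on $\X\times\{0\}$ with total mass $D\sqrt T$. The functions are orthogonal with squared norm $D$, and the sum in (C3) is $D/\sqrt T\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bandit}]
Lemma 3 of Foster and Rakhlin (2020), written for rewards, states that for any predictions and any mean rewards the distribution $\pi_t$ satisfies
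\[
\sum_a\pi_t(a)\Big\{\max_{a'}f^*(v_t,a')-f^*(v_t,a)\Big\}\le\frac{2A}\lambda+\frac\lambda4\sum_a\pi_t(a)\{q_t(v_t,a)-f^*(v_t,a)\}^2 .
\]
We regard the coins used to draw $a_t$ as belonging to the oracle's environment, so that Assumption~\ref{ass} holds. Then $\E\,\Est\le2D^{12}$, and the expected regret is at most $2AT/\lambda+\lambda D^{12}/2=2D^6\sqrt{AT}$.
\end{proof}

It remains to prove the three lemmas. Here $D$ is again as in Theorem~\ref{thm:upper}, so no $D$ hypotheses satisfy (C1)--(C3) for a design of mass at most $T$.

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Suppose that $E=\int e\,d\nu>27D^4W$. Draw $z_1,\dots,z_D$ independently from $e\,d\nu/E$, and let $f_i$ attain the maximum that defines $e(z_i)$. Put
\[
a_{ij}=\Delta_{f_i}(z_j)/\sqrt{e(z_j)},\qquad r=\sum_{i\ne j}a_{ij}^2,\qquad\nu'=\sum_j\frac{D}{e(z_j)}\,\delta_{z_j}.
\]
For $i\ne j$, we have $\E(a_{ij}^2\mid z_i)\le\|\Delta_{f_i}\|_\nu^2/E\le W/E$. Hence $\E r<1/(27D^2)$. Also $\E|\nu'|\le D^2|\nu|/E<T/27$. By Markov's inequality, some outcome has both $r\le1/(9D^2)$ and $|\nu'|\le T$.

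For this outcome, $|a_{ii}|=1$ gives $\|\Delta_{f_i}\|_{\nu'}^2=D\sum_ja_{ij}^2\in[D,2D]$. For $i\ne k$,
\[
|\ip{\Delta_{f_i}}{\Delta_{f_k}}_{\nu'}|=D\Big|\sum_ja_{ij}a_{kj}\Big|\le D(2\sqrt r+r)\le1 .
\]
Finally, $\sum_i\Delta_{f_i}(z_j)^2\le e(z_j)(1+r)\le2$. So (C1)--(C3) hold, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Suppose that fewer than $|G|^2/D^2$ pairs have this property, and draw $f_1,\dots,f_D$ independently and uniformly from $G$. By a union bound, some outcome has $|\ip{\Delta_{f_i}}{\Delta_{f_j}}_\nu|<\theta$ for all $i\ne j$.

Delete from $\nu$ every point at which $\max_j\Delta_{f_j}^2>1/D$. At such a point, $\Delta_{f_i}^2\le\sum_j(\Delta_{f_j}^+)^2$ for each $i$. The deletion therefore changes each squared norm by at most $D\theta=b/(4D)$. By the Cauchy--Schwarz inequality, the same bound holds for each inner product. The squared norms now lie in $[3b/4,2b]$, and the inner products are at most $3b/(4D)$ in absolute value.

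Multiplying the remaining design by $4D/(3b)\le1$ gives (C1) and (C2). Condition (C3) holds because every remaining value $\Delta_{f_i}^2$ is at most $1/D$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Put $\eta=D^{-9}$ and $k=D^{29}$, and define
\[
w(z)=\max_{f\in\F}\frac{\Delta_f(z)^2+1/T}{[f,f]_\nu},\qquad S=\int w\,d\nu .
\]
The value of $S$ is unchanged when $\nu$ is rescaled, so in bounding it we may take $|\nu|=T$. Then each $f$ satisfies $2^{i-1}\le[f,f]_\nu<2^i$ for some $i\in\{1,\dots,\ell+1\}$. By Lemma~\ref{lem:env} with $W=2^i$, the maximum over the $i$-th group has integral at most $(27D^42^i+1)/2^{i-1}\le56D^4$. Hence $S\le56(\ell+1)D^4\le D^5$.

Return to the original $\nu$. Draw $k$ points independently from $w\,d\nu/S$, and give each drawn point $z$ the weight $S/\{kw(z)\}$. Call the resulting design $\nu'$. Fix $f,h\in\F$ and put $U=([f,f]_\nu[h,h]_\nu)^{1/2}$. Then $[f,h]_{\nu'}$ is an average of $k$ independent terms with mean $[f,h]_\nu$. By the Cauchy--Schwarz inequality in $\mathbb R^2$, each term is at most $SU$ in absolute value. Hoeffding's inequality gives
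\[
\Pr\big\{\big|[f,h]_{\nu'}-[f,h]_\nu\big|>\eta U/2\big\}\le2e^{-k\eta^2/(8S^2)}\le2e^{-D/8}.
\]
Since $2|\F|^2e^{-D/8}<1$, some outcome is an $\eta/2$-approximation. Rounding its weights down to multiples of $\eta/(8kT)=1/(8D^{38}T)$ changes each $[f,h]_{\nu'}$ by at most $\eta/(4T)\le\eta U/2$. The rounded design is an $\eta$-approximation.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bentley, J. L. and Saxe, J. B. (1980). Decomposable searching problems I: static-to-dynamic transformation. \emph{Journal of Algorithms}, 1, 301--358.

Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y. and Rudich, S. (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. \emph{STOC}.

Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

Dagan, Y. and Shamir, O. (2018). Detecting correlations with little memory and communication. \emph{COLT}.

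Foster, D. J. and Rakhlin, A. (2020). Beyond UCB: optimal and efficient contextual bandits with regression oracles. \emph{ICML}.

Foster, D. J., Rakhlin, A., Simchi-Levi, D. and Xu, Y. (2021). Instance-dependent complexity of contextual bandits and reinforcement learning: a disagreement-based perspective. \emph{COLT}.

Garg, S., Kothari, P. K., Liu, P. and Raz, R. (2021). Memory-sample lower bounds for learning parity with noise. \emph{RANDOM}.

Garg, S., Raz, R. and Tal, A. (2018). Extractor-based time-space lower bounds for learning. \emph{STOC}.

Gonen, A., Lovett, S. and Moshkovitz, M. (2020). Towards a combinatorial characterization of bounded-memory learning. \emph{NeurIPS}.

Hanneke, S. and Yang, L. (2015). Minimax analysis of active learning. \emph{Journal of Machine Learning Research}, 16, 3487--3602.

Hazan, E., Agarwal, A. and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69, 169--192.

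Langberg, M. and Schulman, L. J. (2010). Universal $\varepsilon$-approximators for integrals. \emph{SODA}.

Luo, L., Han, R., Lin, Y. and Huang, J. (2021). Statistical inference in high-dimensional generalized linear models with streaming data. arXiv:2108.04437.

Luo, L. and Song, P. X.-K. (2020). Renewable estimation and incremental inference in generalized linear models with streaming data sets. \emph{Journal of the Royal Statistical Society, Series B}, 82, 69--97.

Peng, B. and Rubinstein, A. (2023). Near optimal memory-regret tradeoff for online learning. \emph{FOCS}.

Peng, B. and Zhang, F. (2023). Online prediction in sub-linear space. \emph{SODA}.

Pensia, A., Gupta, D., Verchand, K. A., Sharan, V. and Vedantam, A. (2026). Memory-sample tradeoffs in high-dimensional statistics. arXiv:2612.42591.

Raz, R. (2018). Fast learning requires good memory: a time-space lower bound for parity learning. \emph{Journal of the ACM}, 66(1).

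Russo, D. and Van Roy, B. (2013). Eluder dimension and the sample complexity of optimistic exploration. \emph{NeurIPS}.

\emph{Sample--memory tradeoffs for one-pass learning with noisy labels}. Preprint, arXiv:2612.50783.

Srinivas, V., Woodruff, D. P., Xu, Z. and Zhou, S. (2022). Memory bounds for the experts problem. \emph{STOC}.

Steinhardt, J., Valiant, G. and Wager, S. (2016). Memory, communication, and statistical queries. \emph{COLT}.

Sz\"or\'enyi, B. (2009). Characterizing statistical query learning: simplified notions and proofs. \emph{ALT}.

\endgroup
\end{document}
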